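\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nb}{\overline{n}}
\newcommand{\Rea}{\mathop{\rm Re}\nolimits}
\newcommand{\no}[1]{\langle :\! #1 \!: \rangle}

\begin{document}

\begin{titlepage}
\vspace*{15mm}
\begin{center}
{\LARGE Squeezed relic photons and their}\\
\vspace{4mm}
{\LARGE classicality inside the light cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2cm
\centerline{\large Abstract}
\medskip
\noindent
In the single-mode approximation, the photons produced by a varying Abelian
gauge coupling have a degree of second order coherence $3+1/\nb$, above the
largest value allowed to a classical Gaussian field. We determine in which
space-time regions this excess, or any other nonclassical property of the
background, survives. All modes, both polarizations and the correlations of all
orders are retained. For an arbitrary evolution of the coupling we prove a
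criterion, involving only the photon spectrum, under which the state in a
causal diamond is exactly the vacuum displaced by a classical random field. In
the pre-big-bang scenario the criterion holds in the whole future light cone of
any event occurring a few conformal Hubble times after the string phase, or
later. The radius of the largest classical ball then equals the elapsed
conformal time, up to a bounded correction. For a coupling growing
monotonically by a finite factor we find the exact threshold. An observation
begun a long conformal time $t_1$ after the amplification can reveal a
nonclassical effect only if it continues beyond
$t_2\simeq (e^2/4)\exp(\pi^2\sqrt{\nb_0})\,t_1$, where $\nb_0\gg1$ is the
occupation number of the long wavelengths.
\end{titlepage}

Squeezed states entered cosmology through the study of relic gravitons by
Grishchuk and Sidorov \cite{GS}. Giovannini \cite{G99} extended this
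description to the photons produced by the evolution of the dilaton coupling.
For a single mode with $\nb$ photons he found that the intercept of the Glauber
function is $\Gamma(0)=3+1/\nb$. He later showed that, for $\nb\gg1$ and beyond
the horizon, the sum over the polarizations lowers the value $3$ to $5/3$, and
proposed intensity correlations as a test of the quantum origin of large scale
fields \cite{G17}. The same program is being pursued for gravitons \cite{Ggr}.
The values $3$ and $5/3$, however, are also those of a real classical Gaussian
field with one and three components. Only the term $1/\nb$ is nonclassical. In
this paper we ask whether this term, or any other nonclassical feature of the
photon background, is accessible in a given region of space-time.

Several obstructions are known. Allen, Flanagan and Papa \cite{AFP} showed that
the non-stationarity of relic gravitational waves cannot be detected by an
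experiment much shorter than the age of the Universe. More recent analyses find
that the squeezing of gravitons is largely lost when a detector receives only
part of the modes \cite{Miy,Fang}, and that inflation does not increase the
entanglement between localized modes \cite{ABR}. The positivity of the
Glauber-Sudarshan function \cite{P} has been used as a classicality threshold
for decohered pairs of Fourier modes \cite{HU}. To the best of our knowledge,
no exact criterion has been given for the positivity of this function for all
the field modes in a space-time region, nor is it known how long an observer
must wait before it fails. Our answers are Eqs.~(\ref{main}), (\ref{radius})
and (\ref{threshold})--(\ref{Lc}). They invoke no decoherence and allow
observations arbitrarily longer than the age of the Universe. Equation
(\ref{Gmax}) gives the corresponding generalization of $3+1/\nb$.

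Consider, as in \cite{G99}, the action
\begin{equation}
S=-\frac14\int d^4x\,\sqrt{-G}\,\frac{1}{g^2}F_{\alpha\beta}F^{\alpha\beta}
\end{equation}
in a conformally flat background with conformal time $\eta$. The coupling
$g(\eta)>0$ is continuous, piecewise smooth, and equal to $g_r$ for
$\eta\ge\eta_r$. We put $q=g'/g$ and $t=\eta-\eta_r$. The field is in its
vacuum at $\eta_i$, where $g=g_i$, and propagates freely for $t>0$. For each
polarization of the canonical field $\vec{\cal A}=\vec A/g$ the Heisenberg
equation is $\hat a_k'=-ik\hat a_k-q\hat a^\dagger_{-k}$. We write its solution
as $\hat a^\dagger_k=\mu\hat b^\dagger_k-\nu\hat b_{-k}$, where $\hat b_k$
annihilates the initial vacuum (our phase conventions differ from those of
\cite{G99}). Then
\begin{equation}
\mu'=ik\mu+q\nu^*,\qquad \nu'=ik\nu+q\mu^*,\qquad
\mu(\eta_i)=1,\quad\nu(\eta_i)=0 .
\label{bog}
\end{equation}
The state is Gaussian and is determined by $s(k)=\nu/\mu^*$ at $\eta_r$, since
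\begin{equation}
\langle\hat a^\dagger_k\hat a_k\rangle=\nb_k=\frac{|s|^2}{1-|s|^2},\qquad
\langle\hat a^\dagger_k\hat a^\dagger_{-k}\rangle=-\mu\nu=-(1+\nb_k)s ,
\label{moments}
\end{equation}
where delta functions and transverse projectors are omitted. From
Eq.~(\ref{bog}),
\begin{equation}
s'=2iks+q(1-s^2),\qquad s(\eta_i)=0 .
\label{ric}
\end{equation}
For complex $k$ this equation implies
\begin{equation}
(1-|s|^2)'=4|s|^2\,{\rm Im}\,k-2q\,(1-|s|^2)\Rea s .
\end{equation}
Hence $|s|<1$ for ${\rm Im}\,k\ge0$, $s$ is analytic in the upper half-plane,
and $s(-k^*)=s(k)^*$. This is a standard property of systems of the type
(\ref{bog}) \cite{Den}. The related scattering description has recently been
used for inverse problems and sum rules in cosmology \cite{scat}.

We also allow $\eta_i\to-\infty$, provided $s(k)$ has a limit for almost every
real $k$. By the Poisson formula and dominated convergence, the limit is again
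the boundary value of an analytic function bounded by one. We assume throughout
that $s\not\equiv0$, that $\nb_k$ is bounded at large $k$, and that $k^3\nb_k$
is integrable on bounded intervals of $k\ge0$. The last condition says that the
energy density has no infrared divergence.

An observer at $\vec x=0$ who begins an experiment at $t_1>0$, and collects the
results at $t_2$, can place detectors anywhere in the causal diamond
\begin{equation}
D(t_1,t_2)=\{(t,\vec x):\ t-|\vec x|>t_1,\ \ t+|\vec x|<t_2\},\qquad
\Lambda=t_2/t_1 .
\end{equation}
The observables of a ball of radius $R$ at time $t$ are those of $D(t-R,t+R)$.
The observables of $D$ are generated by
\begin{equation}
\hat\Phi=\int d^4x\,\bigl(\vec h_B\cdot\vec B+\vec h_E\cdot\vec E\bigr)
=\int d^4x\ \vec\jmath\cdot\vec{\cal A},\qquad
\vec\jmath=\vec\nabla\times\vec h_B+\partial_t\vec h_E ,
\end{equation}
where $\vec B=\vec\nabla\times\vec{\cal A}$, $\vec E=-\partial_t\vec{\cal A}$,
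and $\vec h_B$, $\vec h_E$ are real, smooth and compactly supported in $D$.
With normal ordering referred to the vacuum of the free field at $t>0$, Wick's
theorem gives
\begin{equation}
\langle e^{i\hat\Phi}\rangle=\langle e^{i\hat\Phi}\rangle_{\rm vac}\,
\exp\bigl[-\tfrac12\no{\hat\Phi^2}\bigr].
\label{char}
\end{equation}
We call the background {\em classical in $D$} if $\no{\hat\Phi^2}\ge0$ for all
such $\hat\Phi$. By the Minlos theorem \cite{GV}, the last factor of
Eq.~(\ref{char}) is then the characteristic functional of a Gaussian random
field in $D$. This field obeys Maxwell's equations, because its covariance
does. Every observable of $D$ therefore has the same statistics as in the
vacuum displaced by a classical random field, and the normal ordered
correlators of all orders are classical moments. Conversely, any representation
of this kind forces $\no{\hat\Phi^2}\ge0$. This is the local form of the
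criterion of \cite{P}.

The problem can be reduced to one dimension. For a unit vector $\vec m$ define
\begin{equation}
f_i(u,\vec m)=(\delta_{il}-m_im_l)\int d^3x\ j_l(u+\vec m\cdot\vec x,\vec x).
\end{equation}
As functions of $u$, the $f_i$ are real, smooth and compactly supported in
$(t_1,t_2)$. They have zero integral, since $\vec\jmath$ is a sum of
derivatives. We call functions with these properties {\em admissible}, and
write $\tilde f(k)=\int du\,f(u)e^{iku}$. The coefficient of
$\hat a_i^\dagger(k\vec m)$ in $\hat\Phi$ is
$\tilde f_i(k,\vec m)/\sqrt{2k(2\pi)^3}$. Splitting $f_i$ into its even and odd
parts under $\vec m\to-\vec m$, we obtain from Eq.~(\ref{moments})
\begin{align}
\no{\hat\Phi^2}&=\int\frac{d\Omega_{m}}{(2\pi)^3}\sum_i
\Bigl(Q_+[f_i^{\rm odd}]+Q_-[f_i^{\rm even}]\Bigr),\label{red}\\
Q_\pm[f]&=\int_0^\infty k\,dk\,\Bigl[\nb_k|\tilde f|^2\pm
(1+\nb_k)\Rea(s\tilde f^{\,2})\Bigr].\label{Q}
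\end{align}
Every admissible $f$ is the derivative of a function $h$ supported in
$(t_1,t_2)$. The two dipoles $\hat\Phi_B=\int dt\,hB_z(t,0)$ and
$\hat\Phi_E=\int dt\,hE_z(t,0)$ are respectively odd and even, and give
\begin{equation}
\no{\hat\Phi_B^2}=\frac{Q_+[f]}{3\pi^2},\qquad
\no{\hat\Phi_E^2}=\frac{Q_-[f]}{3\pi^2},\qquad
\no{\hat\Phi_B\hat\Phi_E}=0 .
\label{dip}
\end{equation}
By dominated convergence, these values are limits of those of smoothly smeared
dipoles. Thus the background is classical in $D(t_1,t_2)$ if and only if
$Q_\pm[f]\ge0$ for every admissible $f$.

Since $(1+\nb_k)|s|>\nb_k$ whenever $s\ne0$, the integrand of Eq.~(\ref{Q}) can
be negative at every excited frequency. Positivity can only come from the
support of $f$ together with the analyticity of $s$. We treat $Q_+$; the
argument for $Q_-$ is the same with $s\to-s$. Put
\begin{equation}
\gamma(k)=\tilde f(k)^*+s(k)\tilde f(k),\qquad
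X=\int_0^\infty k\,dk\ \nb_k|\gamma|^2 .
\end{equation}
Using $\nb_k=(1+\nb_k)|s|^2$, the square bracket of Eq.~(\ref{Q}) equals
$\frac12\nb_k|\gamma|^2+\frac12|s\tilde f|^2+\Rea(s\tilde f^{\,2})$. The
function $e^{-ikt_1}\tilde f$ decreases faster than any power in the closed
upper half-plane. In the last term we can therefore rotate the contour to
$k=i\kappa$, where $s$ and $\tilde f$ are real:
\begin{equation}
2Q_+=X+\int_0^\infty k\,dk\,|s\tilde f|^2-2H,\qquad
H=\int_0^\infty\kappa\,d\kappa\ s(i\kappa)\tilde f(i\kappa)^2 .
\label{split}
\end{equation}
We have to bound $H$ by the two positive terms. The difficulty is that $\nb_k$
may be very small, or vanish, at high frequencies.

Choose a number $N$ with $0<N\le\infty$, put $\sigma^2=1/(1+1/N)$, and define
\begin{align}
\ell(k)&=\ln_+\frac{\sigma}{|s(k)|}=\frac12\ln_+\frac{1+1/\nb_k}{1+1/N},
\qquad \ln_+x=\max(\ln x,0),\\
v(z)&=\exp\Bigl[\frac{2iz}{\pi}\int_0^\infty\frac{\ell(k)\,dk}{k^2-z^2}\Bigr],
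\qquad
\lambda(\kappa)=\frac{2\kappa}{\pi}\int_0^\infty\frac{\ell(k)\,dk}{k^2+\kappa^2}.
\end{align}
We need the following facts on bounded analytic functions in the half-plane
\cite{Gar}. Such a function is the Poisson integral of its boundary values. If
it is not identically zero, the logarithm of its modulus is integrable with
weight $1/(1+k^2)$ on the real axis, and is bounded above in the half-plane by
its own Poisson integral. Finally, $v$ is an outer function: it is analytic,
bounded by one, and has boundary values $v=e^{-\ell+i\theta}$ with $\theta$
real. It follows that $v(-k)=v(k)^*$ and
\begin{equation}
|s(i\kappa)|\le v(i\kappa)=e^{-\lambda(\kappa)},\qquad
\int_0^\infty\frac{(1-\Rea v)\,dk}{k^2+\kappa^2}
=\frac{\pi(1-e^{-\lambda})}{2\kappa}\le\frac{\pi\lambda}{2\kappa}.
\label{poi}
\end{equation}
On the real axis we have
\begin{equation}
\sigma|v|\le|s|,\qquad
\frac{|v|^2}{\nb_k}\le\frac1N+1-|v|^2,\qquad
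1-|v|^2+\sin^2\theta\le2(1-\Rea v).
\label{elem}
\end{equation}
The second relation is an equality where $|s|<\sigma$, and reads $\nb_k\ge N$
elsewhere. The third is equivalent to $\sin^2\theta\le|1-v|^2$.

The spectrum will enter only through the number
\begin{equation}
J=\int_0^{1/t_1}\frac{d\kappa}{\kappa}\,\lambda(\kappa)\ln\frac{1}{\kappa t_1}
=\frac1\pi\int_0^\infty\frac{dk}{k}\,{\rm Ti}_2\Bigl(\frac1{kt_1}\Bigr)
\ln_+\frac{1+1/\nb_k}{1+1/N},
\label{J}
\end{equation}
where ${\rm Ti}_2(x)=\int_0^x dy\,(\arctan y)/y$. The two forms agree because
\begin{equation}
\int_0^{1/t_1}\frac{d\kappa}{k^2+\kappa^2}\ln\frac1{\kappa t_1}
=\frac1k\,{\rm Ti}_2\Bigl(\frac1{kt_1}\Bigr).
\label{Ti}
\end{equation}
Since $\lambda(\kappa)/\kappa$ does not increase, and
$\int_0^1\ln(1/x)\,dx=1$, Eq.~(\ref{J}) gives
\begin{equation}
\lambda(\kappa)\le J\max(1,\kappa t_1).
\label{lamJ}
\end{equation}

Now introduce
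\begin{equation}
p=v\tilde f,\qquad Y=\int_0^\infty k\,dk\,|p|^2,\qquad
Z=\int_0^{1/t_1}\kappa\,d\kappa\ p(i\kappa)^2 .
\end{equation}
Rotating the contour in $\int_0^\infty k\,dk\,(e^{-ikt_1}p)^2$ shows that
$\int_0^\infty\kappa\,d\kappa\,e^{2\kappa t_1}p(i\kappa)^2\le Y$. By
Eq.~(\ref{poi}), $|s|\tilde f^{\,2}\le e^{\lambda}p^2$ on the imaginary axis.
Splitting the integral for $H$ at $\kappa=1/t_1$ and using Eq.~(\ref{lamJ}), we
get, for $J<2$,
\begin{equation}
|H|\le e^{J}Z+e^{J-2}Y .
\label{H}
\end{equation}
To estimate $Z$ we use the identity
\begin{equation}
2\pi p(i\kappa)=\int_{-\infty}^\infty\frac{dk}{\kappa-ik}
\Bigl[v\gamma\,(1-e^{ikt_2})+(v^*-v)\tilde f^*\Bigr].
\label{cau}
\end{equation}
Indeed, the square bracket equals
$p^*-v\,e^{ikt_2}\tilde f(-k)+vs\tilde f\,(1-e^{ikt_2})$. The first term gives
the left hand side by Cauchy's formula. The other two are analytic and rapidly
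decreasing in the upper half-plane, because $f$ is supported in $(0,t_2)$, and
they do not contribute. Since $|(v^*-v)\tilde f|=2|p\sin\theta|$, the
Cauchy-Schwarz inequality and Eq.~(\ref{elem}) lead to
\begin{align}
\frac{\pi^2p(i\kappa)^2}{X+Y}
&\le\int_0^\infty\frac{dk}{k(k^2+\kappa^2)}
\Bigl[|1-e^{ikt_2}|^2\frac{|v|^2}{\nb_k}+4\sin^2\theta\Bigr]\nonumber\\
&\le\int_0^\infty\frac{dk}{k(k^2+\kappa^2)}
\Bigl[\frac{2(1-\cos kt_2)}{N}+8(1-\Rea v)\Bigr].
\end{align}
We multiply by $\kappa$ and integrate up to $1/t_1$. With
$W(k)=\ln[1+(kt_1)^{-2}]$ the result is
\begin{equation}
\frac{\pi^2Z}{X+Y}\le\frac IN+4\int_0^\infty\frac{dk}{k}\,W\,(1-\Rea v),\qquad
I=\int_0^\infty\frac{dx}{x}(1-\cos x)\ln\Bigl(1+\frac{\Lambda^2}{x^2}\Bigr).
\label{Z}
\end{equation}
The inequality $y^2/(1+y^2)\le\arctan y$ gives $W\le2\,{\rm Ti}_2(1/kt_1)$. By
Eqs.~(\ref{Ti}) and (\ref{poi}), the integral containing $W$ is then at most
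$\pi J$.

In $I$, put $L=\ln\Lambda$. For $x<1$ we use $1-\cos x\le x^2/2$ and
$1+\Lambda^2/x^2\le2\Lambda^2/x^2$, so that this range contributes at most
$L/2+(1+\ln2)/4$. For $x>1$ the term without the cosine is at most
$L^2+\pi^2/12$. By the second mean value theorem, the term with the cosine is
at most $2\ln(1+\Lambda^2)\le4L+2\ln2$. Altogether $I\le(L+3)^2$.

The second term of Eq.~(\ref{split}) is at least $\sigma^2Y$. Collecting
Eqs.~(\ref{split}), (\ref{H}) and (\ref{Z}),
\begin{equation}
2Q_\pm\ge(X+Y)\Bigl\{\sigma^2-2e^J\Bigl[\frac{(L+3)^2}{\pi^2N}
+\frac{4J}{\pi}+e^{-2}\Bigr]\Bigr\}.
\end{equation}
If $L+3\le\sqrt N$, then $N>9$ and $\sigma^2>0.9$. If also $J\le1/10$, the term
subtracted from $\sigma^2$ is less than $0.81$. We have proved that, {\em for
any evolution of the coupling, the background is classical in $D(t_1,t_2)$
whenever, for some $N$,}
\begin{equation}
J\le\frac1{10}\qquad\mbox{\em and}\qquad\ln\frac{t_2}{t_1}\le\sqrt N-3 .
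\label{main}
\end{equation}

The first condition is mild. If $\nb_k\ge N$ for $k<k_1$, then
${\rm Ti}_2(x)\le x$ gives $J\le(2/\pi t_1)\int_{k_1}^\infty\ell\,dk/k^2$. This
integral is always finite, so that $J\le1/10$ for all sufficiently large $t_1$.
If $\nb_k$ grows at least like some inverse power of $k$ as $k\to0$, we can
take $N=\infty$. Since ${\rm Ti}_2$ grows only logarithmically, $J\to0$ as
$t_1\to\infty$ by dominated convergence. The second condition is then empty,
and the background is classical in an entire future light cone.

We can also bound $J$ without solving for the spectrum. At $k=i\kappa$ the
variable $y=(1-s)/(1+s)$ is positive, and Eq.~(\ref{ric}) becomes
$y'=\kappa(1-y^2)-2qy$. Thus $(g^2y)'\le\kappa g^2$, and
\begin{equation}
y(\eta_r)\le y_0+\kappa\tau,\qquad y_0=\frac{g_i^2}{g_r^2},\qquad
\tau=\int_{\eta_i}^{\eta_r}\frac{g^2(\eta)}{g_r^2}\,d\eta .
\end{equation}
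Suppose that $y_0<1$, that $\tau$ is finite, and that $|s|\le\sigma$ on the
real axis with $\sigma=(1-y_0)/(1+y_0)$. The Poisson bound on $\ln|s|$ gives,
for small $\kappa$,
\begin{equation}
\lambda(\kappa)\le\ln\frac{\sigma}{s(i\kappa)}
\le2\,{\rm artanh}(y_0+\kappa\tau)-2\,{\rm artanh}\,y_0 .
\end{equation}
Since $\lambda/\kappa$ is largest for $\kappa\to0$, we conclude that
\begin{equation}
J\le\frac{2\tau}{(1-y_0^2)\,t_1}.
\label{Jtau}
\end{equation}
If $\eta_i=-\infty$ and $\tau<\infty$, the limit can be taken along a sequence
with $g_i\to0$. Then $y_0=0$, $\sigma=1$ and $N=\infty$, and the hypothesis
$|s|\le\sigma$ is automatic. Equation (\ref{main}) then holds for all
$t_2>t_1\ge20\tau$, whether or not $g$ is monotonic.

This region cannot be enlarged by more than a fixed distance. Take
$\tilde f=i\exp(-\frac i2\arg s)$ on a compact interval of $k>0$, and zero for
the other positive $k$. Equation (\ref{Q}) gives
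$Q_+=\int k\,dk\,[\nb_k-\sqrt{\nb_k(\nb_k+1)}]<0$, the integral being over that
interval. The sign is preserved if we approximate $\tilde f$ by a smooth
function of compact support in $k>0$, so that $f=dh/du$ with $h$ a Schwartz
function. It is preserved again if we cut $h$ off smoothly inside a large
enough interval $(-R_0,R_0)$. Build the dipole $\hat\Phi_B$ from this $h$,
using the free extrapolation of the field to $t<0$. By finite propagation speed
it is an observable of the actual field in the ball of radius $t+R_0$, at any
time $t>0$. Therefore, {\em if $\eta_i=-\infty$ and $\tau<\infty$, the radius
$R_c(t)$ of the largest ball in which the background is classical at time $t$
obeys}
\begin{equation}
t-20\tau\le R_c(t)\le t+R_0 ,
\label{radius}
\end{equation}
{\em with $R_0$ independent of $t$.}

As a first example take the pre-big-bang model of \cite{G99,GGV}. Here
$g\propto|\eta|^{-\sqrt3/2}$ in the dilaton phase $\eta<\eta_s$, and
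$g\propto|\eta|^{-\beta}$ in the string phase $\eta_s<\eta<\eta_r<0$. The modes
are Bessel functions, $\nb_k\propto k^{-\sqrt3}$ for $k\to0$ \cite{G99}, and
our assumptions are met. With $z_s=\eta_s/\eta_r$,
\begin{equation}
\tau=|\eta_r|\Bigl[\frac{1-z_s^{1-2\beta}}{2\beta-1}
+\frac{z_s^{1-2\beta}}{\sqrt3-1}\Bigr].
\end{equation}
For $z_s\gg1$ and the value $\beta=1.9$ used in \cite{G99} to obtain large
scale magnetic fields, $20\tau\simeq7.1\,|\eta_r|$, where $|\eta_r|$ is the
comoving Hubble radius at the end of the string phase. After this short delay
no experiment confined to the future of a single event can distinguish the
squeezed background from classical noise, however long it lasts.

As a second example let $g$ increase monotonically, but otherwise arbitrarily,
during a finite time $T=\eta_r-\eta_i$. A decreasing coupling gives the same
results, since $g\to1/g$ only changes the sign of $s$. Put $r_0=\ln(g_r/g_i)$
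and $\nb_0=\sinh^2r_0$. Solve Eq.~(\ref{bog}) by iteration in $q\ge0$. Each
term is an integral of products of $q$ times $e^{iku}$, where $u$ is an
alternating sum of time intervals and $|u|\le T$. Thus $\mu$ and $\nu$ are
Fourier transforms of positive measures on $[-T,T]$. Their total masses are the
values at $k=0$, namely $\cosh r_0$ and $\sinh r_0$. Consequently
\begin{equation}
\nb_k\le\nb_0,\qquad
e^{-\kappa T}\le\frac{\mu(i\kappa)}{\cosh r_0}\le e^{\kappa T},\qquad
e^{-\kappa T}\le\frac{\nu(i\kappa)}{\sinh r_0}\le e^{\kappa T}.
\label{pos}
\end{equation}
The first inequality allows us to use Eq.~(\ref{Jtau}) with $N=\nb_0$. For
$\nb_0>9$ we have $y_0<1/36$, and the background is classical if
$t_1\ge21\tau$ and $\ln\Lambda\le\sqrt{\nb_0}-3$. This holds even when
$t_1\ll T$.

For $t_1>2T$ we can locate the threshold itself. Since $(1+\nb_k)s=\mu\nu$, the
contour can now be rotated in the whole second term of Eq.~(\ref{Q}):
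\begin{equation}
Q_\pm=Q_0\mp M,\qquad Q_0=\int_0^\infty k\,dk\,|\nu\tilde f|^2,\qquad
M=\int_0^\infty\kappa\,d\kappa\,(\mu\nu\tilde f^{\,2})(i\kappa)\ge0 .
\label{QM}
\end{equation}
The background is classical exactly when $\chi=\sup_fM/Q_0$ does not exceed
one. Define
\begin{equation}
\|f\|^2=\int_0^\infty k\,dk\,|\tilde f|^2,\quad
{\cal E}[f]=\int_0^\infty\kappa\,d\kappa\,\tilde f(i\kappa)^2,\quad
\rho(\Lambda)=\sup_f\frac{{\cal E}[f]}{\|f\|^2}.
\end{equation}
The suprema are over admissible functions, and the last one depends only on
$\Lambda$ by scale invariance.

The function $f_1$ with transform $e^{-ikT}\nu\tilde f$ is admissible in
$(t_1-2T,t_2)$ and has $\|f_1\|^2=Q_0$. Equation (\ref{pos}) gives
$M\le\coth r_0\,{\cal E}[f_1]$. The function $f_2$ with transform
$e^{ikT}\tilde f$ is an arbitrary admissible function in $(t_1+T,t_2+T)$.
Equation (\ref{pos}) gives $M\ge\sinh r_0\cosh r_0\,{\cal E}[f_2]$ and
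$Q_0\le\sinh^2r_0\,\|f_2\|^2$. Hence
\begin{equation}
\rho\Bigl(\frac{t_2+T}{t_1+T}\Bigr)\le\chi\tanh r_0\le
\rho\Bigl(\frac{t_2}{t_1-2T}\Bigr).
\label{chi}
\end{equation}

The quantity $\rho$ measures the vacuum correlation between an interval and its
mirror image. Two-interval correlations of this kind are studied in
\cite{two}, and can be diagonalized by a classical conformal map. The norm
$\|f\|^2$ is $\pi$ times the Dirichlet integral of the harmonic extension of
$f$ to the upper half of the $u$ plane. Also, by contour rotation,
${\cal E}[f]=-\int_0^\infty k\,dk\,\tilde f^{\,2}$, so that
\begin{equation}
\|f(u)\pm f(-u)\|^2=2\bigl(\|f\|^2\mp{\cal E}[f]\bigr).
\label{evenodd}
\end{equation}
Let $K$ and $K'$ be the complete elliptic integrals of modulus $1/\Lambda$, and
put
\begin{equation}
\delta=2\pi K/K' .
\end{equation}
The map $u=t_1\,{\rm sn}(\xi+i\zeta)$ sends the rectangle $|\xi|<K$,
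$0<\zeta<K'$ onto the half-plane. Its vertical sides go onto $(t_1,t_2)$ and
$(-t_2,-t_1)$. On the right side expand $f=\sum_{j\ge1}c_j\sin(j\pi\zeta/K')$.
The even and odd harmonic extensions are obtained by inserting the factors
$\cosh(j\pi\xi/K')/\cosh(j\delta/2)$ and $\sinh(j\pi\xi/K')/\sinh(j\delta/2)$.
Their Dirichlet integrals are $\pi\sum jc_j^2\tanh(j\delta/2)$ and
$\pi\sum jc_j^2\coth(j\delta/2)$. By Eq.~(\ref{evenodd}),
\begin{equation}
\|f\|^2=\frac{\pi^2}{2}\sum_{j\ge1}jc_j^2\coth j\delta,\qquad
{\cal E}[f]=\frac{\pi^2}{2}\sum_{j\ge1}\frac{jc_j^2}{\sinh j\delta}.
\label{diag}
\end{equation}

We must still impose $\int f\,du=0$. On the right side of the rectangle
$u=t_1\,{\rm nd}\,\zeta$, with the complementary modulus. Its Fourier series is
\cite{DLMF}
\begin{equation}
u=\frac{\pi t_2}{K'}\Bigl[\frac12+\sum_{j\ge1}
\frac{(-1)^j\cos(j\pi\zeta/K')}{\cosh(j\delta/2)}\Bigr],
\end{equation}
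and the constraint reads $\sum(-1)^jjc_j/\cosh(j\delta/2)=0$. This functional
is bounded in the norm $\|f\|$, in which smooth functions of compact support
are dense. We can therefore maximize over all constrained sequences of finite
norm. The maximum is attained, because the eigenvalues $1/\cosh j\delta$ of
${\cal E}$ tend to zero. They are distinct and no single mode obeys the
constraint, so that the Lagrange multiplier of the constraint is not zero. The
stationary points are then
$c_j\propto(-1)^j\sinh(j\delta/2)/(\rho\cosh j\delta-1)$, and $\rho(\Lambda)$
is the largest root of
\begin{equation}
\sum_{j\ge1}\frac{j\tanh(j\delta/2)}{\rho\cosh j\delta-1}=0 .
\label{sec}
\end{equation}
The sum is positive for $\rho>1/\cosh\delta$. It decreases from $+\infty$ to
$-\infty$ on the interval $1/\cosh2\delta<\rho<1/\cosh\delta$, which thus
contains exactly one root, the largest.

The function $\rho(\Lambda)$ is nondecreasing by its definition, and analytic
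by the implicit function theorem. It tends to $0$ for $\Lambda\to1$ and to $1$
for $\Lambda\to\infty$. There is therefore a unique $\Lambda_c$ with
$\rho(\Lambda_c)=\tanh r_0$. By Eq.~(\ref{chi}), {\em for every monotonic
evolution of duration $T$ and every $t_1>2T$, the background in $D(t_1,t_2)$
is}
\begin{equation}
\mbox{\em classical if}\ \ \frac{t_2}{t_1-2T}\le\Lambda_c,\qquad
\mbox{\em not classical if}\ \ \frac{t_2+T}{t_1+T}>\Lambda_c .
\label{threshold}
\end{equation}
For $T/t_1\to0$ the two conditions are complementary, and the threshold depends
only on $g_r/g_i$.

To evaluate $\Lambda_c$ for $\nb_0\gg1$, write $\tanh r_0=1/\cosh\delta_0$,
that is, $\sinh\delta_0=1/\sqrt{\nb_0}$. At the threshold
$\delta<\delta_0<2\delta$, and Eq.~(\ref{sec}) reads
\begin{equation}
\frac{\tanh(\delta/2)}{\cosh\delta_0-\cosh\delta}
=\sum_{j\ge2}\frac{j}{\sinh j\delta}
\Bigl[1+\frac{\cosh\delta_0-1}{\cosh j\delta-\cosh\delta_0}\Bigr].
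\label{asy}
\end{equation}
Comparison with $\int_0^\infty x\,dx/\sinh x=\pi^2/4$ gives
$\sum_{j\ge2}j/\sinh j\delta=\pi^2/(4\delta^2)+O(1/\delta)$. As the square
bracket exceeds one, Eq.~(\ref{asy}) first implies
$\delta_0-\delta=O(\delta^2)$. The bracket is then $1+O(j^{-2})$, uniformly in
$\delta$. Since $j/\sinh j\delta\le1/\delta$, it changes the sum only by
$O(1/\delta)$. Therefore $\delta_0-\delta=2\delta^2/\pi^2+O(\delta^3)$, or
$\pi^2/\delta=\pi^2/\delta_0+2+O(\delta)$. Using
$\pi^2/\delta=\ln(4\Lambda)+O(\Lambda^{-2}\ln\Lambda)$, we arrive at
\begin{equation}
\Lambda_c=\frac{e^2}{4}\,\exp\bigl(\pi^2\sqrt{\nb_0}\bigr)
\Bigl[1+O\bigl(\nb_0^{-1/2}\bigr)\Bigr].
\label{Lc}
\end{equation}
The growth as $\sqrt N$ in the general criterion (\ref{main}) is thus optimal.
The waiting time is doubly exponential in the squeezing parameter $r_0$. For a
tenfold growth of the coupling, the leading term of Eq.~(\ref{Lc}) already
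exceeds $10^{21}$.

We can finally return to the degree of second order coherence. A detector
operating in $D$ responds to a complex amplitude
$\hat c=\hat\Phi_1+i\hat\Phi_2$. Let $w_1$, $w_2$ be the eigenvalues of the
matrix $\no{\hat\Phi_a\hat\Phi_b}$. If the mean intensity $w_1+w_2$ is not
zero, Wick's theorem gives
\begin{equation}
\Gamma(0)=\frac{\no{\hat c^\dagger\hat c^\dagger\hat c\,\hat c}}
{\no{\hat c^\dagger\hat c}^2}=2+\Bigl(\frac{w_1-w_2}{w_1+w_2}\Bigr)^2 .
\label{Gam}
\end{equation}
In a classical region $w_{1,2}\ge0$ and $\Gamma(0)\le3$. In a region which is
not classical, $Q_+$ or $Q_-$ is negative for some $f$, while their sum is
positive. The dipoles of Eq.~(\ref{dip}) then give $\Gamma(0)>3$. Thus {\em a
value above $3$ can be found in $D$ if and only if the background is not
classical in $D$}.

In the second example we can say more. Call a detector balanced if it gives the
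chaotic value $\Gamma(0)=2$ in the stationary Gaussian state with the same
spectrum $\nb_k$. In that state $Q_\pm$ is replaced by $Q_0$, and a balanced
detector has $w_1=w_2=w$. In the squeezed state, Eqs.~(\ref{red}) and
(\ref{QM}) imply $|w_{1,2}-w|\le\chi w$. For $\chi\le1$ it follows that
$\Gamma(0)\le2+\chi^2$. The pair of dipoles (\ref{dip}) is balanced and gives
$\Gamma(0)=2+(M/Q_0)^2$, so that the bound is sharp. For $T/t_1\to0$ and
$\Lambda<\Lambda_c$, the supremum over balanced detectors is therefore
\begin{equation}
\Gamma_{\max}(0)=2+\Bigl(1+\frac1{\nb_0}\Bigr)\rho^2(\Lambda).
\label{Gmax}
\end{equation}
For $\Lambda\ge\Lambda_c$ the same expression is the supremum over the pairs of
dipoles. For a short observation $\delta$ is large, with
$e^{-\delta/2}\simeq(\Lambda-1)/8$. Only the terms $j=1,2$ survive in
Eq.~(\ref{sec}), and they give $\rho\cosh2\delta\to3$, or
\begin{equation}
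\rho\simeq6\Bigl(\frac{t_2-t_1}{8t_1}\Bigr)^4 .
\end{equation}

Equation (\ref{Gmax}) connects three regimes. An observation short compared
with $t_1$ finds the value $2$ of chaotic light, up to a correction of eighth
order in its duration, in line with the conclusions of \cite{AFP} for
gravitons. For $1\ll\Lambda<\Lambda_c$ the photons are strongly bunched, yet
classical noise reproduces all their correlations exactly. Only beyond
$\Lambda_c$ does the intercept exceed $3$, and the single-mode result
$3+1/\nb_0$ of \cite{G99} is the limit $\Lambda\to\infty$.

These results assume free propagation after $\eta_r$, as does the computation
of the Glauber function in \cite{G99}; the conductivity of the plasma is not
included. They concern detectors which interact with the field inside $D$, and
say nothing about records left in matter outside it, for instance on the last
scattering surface. Within these limits, strong bunching of relic photons is no
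evidence of their quantum origin, and a larger squeezing makes the required
observation longer.

\end{document}
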